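\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Pull-back of positive closed currents]{Pull-back of positive closed currents by approximation of test forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\rightarrow Y$ be a dominant meromorphic map of compact K\"ahler manifolds. Truong proved that a positive closed $(p,p)$ current $T$ has a pullback $f^{\sharp}(T)$ when the preimage of its singularities meets the critical set of $f$ in codimension at least $p$, and that this pullback is continuous. We give a short proof, which uses no $dd^c$-potentials, no local pullback theorem and no support theorem.

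Instead of studying $T$, we modify the test form until its differential has a smooth direct image near the singularities of $T$. The main tool is the Stone--Weierstrass theorem. The proof also allows the codimension hypothesis to be weakened to the vanishing of a Hausdorff measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\rightarrow Y$ be a dominant meromorphic map between connected compact K\"ahler manifolds of dimensions $k\geq l\geq 1$, and fix $0\leq p\leq l$. Write $M=X\times Y$, with projections $\pi_X$ and $\pi_Y$, and let $\Gamma\subset M$ be the graph of $f$. The critical set $\mathcal{C}_f$ is the analytic set of points of $\Gamma$ at which the fiber of $\pi_Y|_{\Gamma}$ has dimension greater than $k-l$. For a set $A\subset Y$ and a continuous form $T$ on $Y$, put
\[
f^{-1}(A)=\pi_X(\Gamma\cap\pi_Y^{-1}(A)),\qquad f^*(T)=(\pi_X)_*(\pi_Y^*(T)\wedge[\Gamma]).
\]

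If $T$ is only a positive closed $(p,p)$ current, one approximates it by forms $T_n$ and asks whether $f^*(T_n)$ has a limit depending on $T$ alone. Meo \cite{meo} showed that for holomorphic maps the pullback extends continuously in bidegree $(1,1)$, but not always in higher bidegree. Dinh and Sibony treated maps with equidimensional fibers \cite{ds-pullback}, and selfmaps of projective space with small critical set \cite{ds-acta}. The general criterion on compact K\"ahler manifolds is the main theorem of Truong \cite{truong}. Our purpose is to give a simpler proof of it.

The idea is the following. For a test form $\alpha$ on $M$ we have
\[
\int_{\Gamma}\pi_Y^*(T_n)\wedge\alpha=\langle R,T_n\rangle,\qquad R=(\pi_Y)_*(\alpha\wedge[\Gamma]).
\]
The current $R$ can be unbounded, even for the map $z\mapsto z^2$. But $T_n$ is closed, so to pass to the limit it is enough that $dR$ be smooth. We reach this situation by two changes of the test form:

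- We first make it closed near the critical set, at the cost of a uniformly small error.

- Away from the critical set, $\pi_Y|_{\Gamma}$ can be completed to a map with discrete fibers. We replace the functions out of which the test form is built, one at a time, by functions which are locally pulled back by that map.

\subsection{Definitions}

Our conventions on positive currents are those of \cite{demailly}. We write $\|T\|$ for the mass of $T$, $\{T\}$ for its cohomology class, and $\rightharpoonup$ for weak convergence.

The pullback in \cite{truong} is defined by means of \emph{good approximation schemes}. These are regularization procedures on $Y$, unrelated to $f$, and modelled on \cite{ds-reg}. We need only the following part of their axioms \cite[Definition 1]{truong}. A scheme assigns to a positive closed current $T$ positive closed forms $\mathcal{K}_n^{\pm}(T)$, of the same bidegree and with masses bounded in $n$, such that
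\[
\mathcal{K}_n(T):=\mathcal{K}_n^+(T)-\mathcal{K}_n^-(T)\rightharpoonup T,
\]
and such that $\mathcal{K}_n^{\pm}(T)$ converge locally uniformly on any open set where $T$ is a continuous form. The pullback $f^{\sharp}(T)$ is called \emph{well-defined} if, for some $s\geq0$, the currents $f^*(\mathcal{K}_n(T))$ converge to one and the same current for all schemes by $C^{s+2}$ forms. That current is then $f^{\sharp}(T)$ \cite[Definition 2]{truong}. The value $s=0$ will work throughout.

We prove convergence for a wider class of sequences.

\begin{definition}\label{DefApprox}
Let $A\subset Y$ be closed. An \emph{$A$-approximation} of a $(p,p)$ current $T$ is a sequence $T_n=T_n^+-T_n^-$, where $T_n^{\pm}$ are positive closed continuous $(p,p)$ forms with bounded masses, such that $T_n\rightharpoonup T$ and $T_n$ converges locally uniformly on $Y-A$.
\end{definition}

\subsection{Results}

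The next two statements are Theorems 7 and 6 of \cite{truong}.

\begin{theorem}\label{ThmMain}
Let $A\subset Y$ be closed, and suppose that $f^{-1}(A)\cap\pi_X(\mathcal{C}_f)$ lies in an analytic subset of $X$ of codimension $\geq p$. Let $T$ be a positive closed $(p,p)$ current on $Y$ whose restriction to $Y-A$ is a continuous form. Then $f^{\sharp}(T)$ is well-defined, and $f^*(T_n)\rightharpoonup f^{\sharp}(T)$ for every $A$-approximation $(T_n)$ of $T$.
\end{theorem}

\begin{theorem}\label{ThmAll}
If $\pi_X(\mathcal{C}_f)$ has codimension $\geq p$, then every positive closed $(p,p)$ current on $Y$ has a well-defined pullback. For such currents, $T_j\rightharpoonup T$ implies $f^{\sharp}(T_j)\rightharpoonup f^{\sharp}(T)$.
\end{theorem}

The choice $A=V$, $T=[V]$ in Theorem \ref{ThmMain} gives the criterion of \cite{truong} for varieties.

\begin{corollary}
If $V\subset Y$ is analytic of pure codimension $p$ and $f^{-1}(V)$ has codimension $\geq p$, then $f^{\sharp}[V]$ is well-defined.
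\end{corollary}

We deduce both theorems from the following one, whose hypothesis is weaker.

\begin{theorem}\label{ThmHausdorff}
Let $A\subset Y$ be closed, and suppose that the compact set
\[
E=\pi_X(\mathcal{C}_f\cap\pi_Y^{-1}(A))
\]
has zero Hausdorff measure in dimension $2(k-p)+1$. If $(T_n)$ is an $A$-approximation of a current $T$, then $f^*(T_n)$ converges weakly, and the limit is the same for all $A$-approximations of $T$.
\end{theorem}

\subsection{Comparison with previous works}

The only earlier proof of Theorem \ref{ThmMain} that we know is the one in \cite{truong}, which adapts \cite[Proposition 5.2.4]{ds-acta}. It has four ingredients:

1) $DSH$ potentials for the equation $T=\theta+dd^cU$, with estimates \cite{ds-kahler}.

2) The pullback theorem for $DSH$ currents away from $\mathcal{C}_f$ \cite[Lemmas 3.1 and 3.3]{ds-pullback}. This in turn rests on Chern--Levine--Nirenberg inequalities, slicing, an extension theorem of Skoda type, and a support theorem.

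3) A mass estimate for the pulled back potentials near the critical set, obtained from weak $p$-pseudoconvexity \cite{ds-acta}.

4) Bassanelli's support theorem for $\mathbb{C}$-flat currents \cite{bassanelli}.

None of these is used here. The only mass bound we need for pullbacks is the cohomological one. Besides basic facts about currents and analytic sets, the proof of Theorem \ref{ThmHausdorff} uses the Hodge decomposition, the Stone--Weierstrass theorem, and the Cartan--Remmert theorem on fiber dimension. To pass from forms to currents in Theorem \ref{ThmAll}, we quote the regularization theorem of \cite{ds-reg}, on which the definition of $f^{\sharp}$ is already based.

The individual devices have earlier sources. Reducing to $T=0$ by subtracting two approximations is an observation of \cite[Lemma 1]{truong}. Lemma \ref{LemClosed} is the argument of Hartogs and Rosenthal \cite{hr}, with $d$ in place of $\overline{\partial}$; the Hausdorff measure condition is the one in Federer's support theorem \cite[4.1.20]{federer}. Lemma \ref{LemReplace} is a form of the continuity of normal currents in each argument, as in Ambrosio and Kirchheim \cite[Section 5]{ak}. Lemma \ref{LemDiscrete} is a variant of Grauert's construction of maps with discrete fibers \cite{grauert}. Lemma \ref{LemDense} is in the spirit of Kat\v{e}tov's version of the Stone--Weierstrass theorem \cite[Chapter 16]{gj}. The identity behind Lemma \ref{LemSmooth}, that pulling back and then pushing forward multiplies by the degree, is also used in \cite[Lemma 3.3]{ds-pullback}. In a different setting, Pankka and Soultanis \cite{ps} pull back metric currents under maps of bounded length distortion by pushing forward test forms. Our contribution is to combine these devices so that potentials never have to be pulled back.

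\subsection{Organization of the paper}

Section 2 contains four lemmas on closed forms and currents. In Section 3 we construct test forms with smooth direct image and prove the theorems.

\section{Some preliminary results}

By de Rham's regularization \cite{derham}, a closed continuous form $T$ on $Y$ is a uniform limit of closed smooth forms in the same class. Hence, for every closed current $R$ of order zero and of complementary degree,
\begin{equation}\label{EqCup}
\langle R,T\rangle=\{R\}\cdot\{T\}.
\end{equation}

\begin{lemma}\label{LemMass}
If $T$ is a positive closed continuous $(p,p)$ form on $Y$, then $\pi_Y^*(T)\wedge[\Gamma]$ is a positive closed current of mass at most $C\|T\|$, with $C$ independent of $T$.
\end{lemma}

\begin{proof}
The current is positive because $[\Gamma]$ is strongly positive, and it is closed by the approximation just recalled. Its mass with respect to a K\"ahler form $\omega$ on $M$ is $\langle(\pi_Y)_*(\omega^{k-p}\wedge[\Gamma]),T\rangle$. By (\ref{EqCup}) this is a fixed linear function of $\{T\}$, and the norm of $\{T\}$ is at most a constant times $\|T\|$.
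\end{proof}

\begin{lemma}\label{LemHodge}
Let $(T_n)$ be an $A$-approximation of $0$, and let $R$ be a current of dimension $2p$ on $Y$. If $R$ and $dR$ have order zero and $dR$ is smooth near $A$, then $\langle R,T_n\rangle\rightarrow0$.
\end{lemma}

\begin{proof}
Let $G$ be the Green operator of the Hodge Laplacian, and put $\Psi=d^*G(dR)$. Since $dR$ is exact, $d\Psi=dR$. The kernel of $d^*G$ is smooth off the diagonal and is $O(\dist^{1-2l})$ (see \cite[Chapter V]{derham}). So $\Psi$ has $L^1$ coefficients, and by elliptic regularity it is smooth on a neighborhood $U$ of $A$. Take $\chi\in C_c^{\infty}(U)$ equal to $1$ near $A$, and write
\[
R=(R-\Psi)+\chi\Psi+(1-\chi)\Psi.
\]
The first term is closed and of order zero, so its pairing with $T_n$ is $\{R-\Psi\}\cdot\{T_n\}$, which tends to $0$. The second term is smooth, and $T_n\rightharpoonup0$. The third is integrable with compact support in $Y-A$, and on that support $T_n\rightarrow0$ uniformly.
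\end{proof}

In the next two lemmas $m\geq0$ is an integer, $t=(t_0,\ldots,t_m)$ are the coordinates of $\mathbb{R}^{m+1}$, and $dt=dt_0\wedge\ldots\wedge dt_m$.

\begin{lemma}\label{LemClosed}
Let $N\subset\mathbb{R}^{m+1}$ be compact and of Lebesgue measure zero, and let $\epsilon>0$. There is a smooth $m$-form $\gamma$ on $\mathbb{R}^{m+1}$ which is closed near $N$ and satisfies
\[
\sup|\gamma-t_0\,dt_1\wedge\ldots\wedge dt_m|<\epsilon.
\]
\end{lemma}

\begin{proof}
Take $\rho\in C_c^{\infty}(\mathbb{R}^{m+1})$ with $0\leq\rho\leq1$ and $\rho=1$ near $N$. Let $1/c$ be the area of the unit sphere. The Newtonian field
\[
v(t)=c\int\rho(t-s)\frac{s}{|s|^{m+1}}\,ds
\]
is smooth and has divergence $\rho$. Therefore $\gamma=t_0\,dt_1\wedge\ldots\wedge dt_m-\iota_v\,dt$ satisfies $d\gamma=(1-\rho)\,dt$, which vanishes near $N$. Splitting the integral at $|s|=r$ gives
\[
|v|\leq r+c\,r^{-m}\operatorname{vol}(\supp\rho).
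\]
Take $r=\epsilon/2$, and then choose $\rho$ with support of sufficiently small volume.
\end{proof}

\begin{lemma}\label{LemReplace}
Let $S$ be a closed current of order zero and dimension $m$ on $M$, and let $\gamma$ be a smooth $m$-form on $\mathbb{R}^{m+1}$. Let $\mathcal{A}\subset C^{\infty}(M,\mathbb{R})$ be dense for the uniform norm. For every smooth map $\Phi:M\rightarrow\mathbb{R}^{m+1}$ and every $\delta>0$, there is a map $\widetilde{\Phi}$ with components in $\mathcal{A}$ such that
\[
\sup|\widetilde{\Phi}-\Phi|<\delta,\qquad|\langle S,\widetilde{\Phi}^*\gamma\rangle-\langle S,\Phi^*\gamma\rangle|<\delta.
\]
\end{lemma}

\begin{proof}
Write $\Phi=(\varphi_0,\ldots,\varphi_m)$. It suffices to show that $\langle S,\Phi^*\gamma\rangle$ is continuous in $\varphi_i$ for the uniform norm whenever the other components are fixed smooth functions. Indeed, we can then replace $\varphi_0,\ldots,\varphi_m$ by elements of $\mathcal{A}$ one after another, keeping both errors below $\delta/(m+1)$ at each step.

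For $m=0$ the continuity is clear. For $m\geq1$, integrating the coefficient of $d\gamma$ in the variable $t_i$ gives a smooth form
\[
\gamma_i=b(t)\,dt_0\wedge\ldots\wedge\widehat{dt_i}\wedge\ldots\wedge dt_m
\]
with $d\gamma_i=d\gamma$. By the Poincar\'e lemma $\gamma-\gamma_i$ is exact. Since $S$ is closed,
\[
\langle S,\Phi^*\gamma\rangle=\langle S,(b\circ\Phi)\,d\varphi_0\wedge\ldots\wedge\widehat{d\varphi_i}\wedge\ldots\wedge d\varphi_m\rangle.
\]
No derivative of $\varphi_i$ occurs on the right and $S$ has order zero, so the continuity follows.
\end{proof}

\section{Pull-back of positive closed currents}

Let $B\subset X$ be a coordinate ball with coordinates $x=(x_1,\ldots,x_k)$, and put
\[
Z=(\Gamma-\mathcal{C}_f)\cap(B\times Y),\qquad W=Y\times\mathbb{C}^{k-l}.
\]
Both have dimension $k$. We first complete $\pi_Y$ to a map with discrete fibers on $Z$. When $k=l$, in particular for selfmaps, there is nothing to do and $F=\pi_Y$.

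\begin{lemma}\label{LemDiscrete}
There is a polynomial map $h:\mathbb{C}^k\rightarrow\mathbb{C}^{k-l}$ such that the restriction to $Z$ of
\[
F:B\times Y\rightarrow W,\qquad F(x,y)=(y,h(x)),
\]
has discrete fibers.
\end{lemma}

\begin{proof}
The fibers of $\pi_Y|_Z$ have dimension at most $k-l$, and we add one polynomial at a time. Suppose that the fibers of $g=(y,h_1(x),\ldots,h_j(x))$ on $Z$ have dimension at most $r$, where $r\geq1$. Let $P$ be the space of polynomials in $x$ of degree at most $k+1$, and put
\[
I=\{(z,u)\in Z\times P:\ \mbox{the fiber of $(g,u)$ through $z$ has dimension $\geq r$ at $z$}\}.
\]
The Cartan--Remmert theorem \cite[3.6]{fischer} says that, for a holomorphic map of complex spaces, the points where the fiber has local dimension $\geq r$ form an analytic set. Applied to $(z,u)\mapsto(g(z),u(z),u)$, it shows that $I$ is analytic.

Fix $z$. If $(z,u)\in I$, then $u$ is constant on one of the finitely many $r$-dimensional irreducible components of the germ of $g^{-1}(g(z))$ at $z$. On such a component $y$ is constant, so some $x_i$ is not. Then no nonzero linear combination of $x_i,x_i^2,\ldots,x_i^{k+1}$ is constant there. Thus the fiber of $I$ over $z$ lies in a finite union of linear subspaces of $P$ of codimension $\geq k+1$, and
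\[
\dim I\leq k+\dim P-(k+1)<\dim P.
\]
The projection of $I$ to $P$ therefore has measure zero. For $u$ outside it, the fibers of $(g,u)$ have dimension at most $r-1$.
\end{proof}

Fix such an $F$. Since $Z$ is open in $\Gamma$, each $a\in Z$ is isolated in $\Gamma\cap F^{-1}(F(a))$. By a \emph{cutoff at $a$} we mean a real function $\chi\in C_c^{\infty}(B\times Y)$ which equals $1$ near $a$ and whose support meets $\Gamma\cap F^{-1}(F(a))$ only at $a$. Cutoffs exist with arbitrarily small support, and they satisfy
\begin{equation}\label{EqCutoff}
F(a)\notin F(\Gamma\cap\supp d\chi).
\end{equation}
Note that the set on the right is compact.

Call a smooth form or function $\beta$ on $M$ \emph{basic at $a\in Z$} if it coincides, on a neighborhood of $a$ in $M$, with $F^*\beta'$ for some smooth form $\beta'$ on $W$.

\begin{lemma}\label{LemDense}
Let $K\subset Z$ be compact. The smooth real functions on $M$ which are basic at every point of $K$ are uniformly dense in $C^0(M,\mathbb{R})$.
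\end{lemma}

\begin{proof}
These functions form an algebra containing the constants. By the Stone--Weierstrass theorem, it suffices to find, for $a\neq b$ in $M$, a member $\varphi$ with $\varphi(a)=1$ and $\varphi(b)=0$.

If $a\notin K$, take a bump function whose support avoids $K\cup\{b\}$. If $a\in K$, take a cutoff $\chi$ at $a$ with $\chi(b)=0$. By (\ref{EqCutoff}) there is a smooth real function $\psi$ on $W$ which equals $1$ at $F(a)$ and vanishes near $F(\Gamma\cap\supp d\chi)$. Put $\varphi=\chi\cdot(\psi\circ F)$. Near any point of $K$, either $\chi$ is constant or $\psi\circ F$ vanishes. In both cases $\varphi$ is basic at that point.
\end{proof}

\begin{lemma}\label{LemSmooth}
Let $A\subset Y$ be closed, and let $\beta$ be a smooth form with compact support in $B\times Y$. Suppose that every point of $\Gamma\cap\supp\beta\cap\pi_Y^{-1}(A)$ lies in $Z$, and that $\beta$ is basic at these points. Then $(\pi_Y)_*(\beta\wedge[\Gamma])$ is smooth near $A$.
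\end{lemma}

\begin{proof}
Put $Q=F_*(\beta\wedge[\Gamma])$, and let $w\in A\times\mathbb{C}^{k-l}$. The set $\Gamma\cap\supp\beta\cap F^{-1}(w)$ is a compact subset of a fiber of $F|_Z$, so it consists of finitely many points $a_j$. Choose cutoffs $\chi_j$ at $a_j$ with disjoint supports, so small that $\beta=F^*\beta_j$ near $\supp\chi_j$ for smooth forms $\beta_j$ on $W$. The support of $(1-\sum\chi_j)\beta\wedge[\Gamma]$ is compact and misses $F^{-1}(w)$. Hence, near $w$,
\[
Q=\sum_j\beta_j\wedge F_*(\chi_j[\Gamma]).
\]
Since $\dim\Gamma=\dim W$, the current $F_*(\chi_j[\Gamma])$ has degree $0$. Its differential $F_*(d\chi_j\wedge[\Gamma])$ vanishes near $w$ by (\ref{EqCutoff}), so it is a constant near $w$. Thus $Q$ is smooth near $w$.

The singular support of $Q$ is therefore a compact set whose projection to $Y$ misses $A$. The lemma follows, because $(\pi_Y)_*(\beta\wedge[\Gamma])$ is obtained by integrating the compactly supported current $Q$ over the factor $\mathbb{C}^{k-l}$.
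\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{ThmHausdorff}]
By Lemma \ref{LemMass}, the currents $f^*(T_n)$ have bounded masses. So we need only show that any two cluster values, coming from the same or from different $A$-approximations of $T$, are equal. The difference of the two corresponding subsequences is an $A$-approximation of $0$. Hence it suffices to assume $T=0$ and prove that $f^*(T_n)\rightharpoonup0$.

By Lemma \ref{LemMass} again, we may pass to a subsequence such that $\pi_Y^*(T_n)\wedge[\Gamma]\rightharpoonup S$, where $S$ is a closed current on $M$ of order zero and dimension $m=2(k-p)$. We must show that $\langle S,\pi_X^*\alpha\rangle=0$ for each smooth $m$-form $\alpha$ on $X$. By linearity and a partition of unity, we may assume that
\[
\alpha=\varphi_0\,d\varphi_1\wedge\ldots\wedge d\varphi_m,
\]
where the $\varphi_i$ are smooth real functions on $X$ and $\varphi_0$ has compact support in a coordinate ball $B$. Let $Z$ and $F$ be associated with $B$ as above. Put $\Phi=(\varphi_0,\ldots,\varphi_m)\circ\pi_X$, so that $\pi_X^*\alpha=\Phi^*(t_0\,dt_1\wedge\ldots\wedge dt_m)$. Fix $\epsilon>0$.

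i) \emph{We make the test form closed near $E\times Y$.} The compact set
\[
N=\Phi(E\times Y)\cup\Phi((X-B)\times Y)\subset\mathbb{R}^{m+1}
\]
has Lebesgue measure zero. Indeed, the first part is a Lipschitz image of $E$, whose $(m+1)$-dimensional measure is zero, and the second lies in $\{t_0=0\}$. Let $\gamma$ be given by Lemma \ref{LemClosed}. Then
\begin{equation}\label{EqFirst}
|\langle S,\pi_X^*\alpha\rangle-\langle S,\Phi^*\gamma\rangle|\leq C\epsilon,
\end{equation}
where $C$ depends only on $S$ and $\Phi$.

ii) \emph{We make its differential basic over $A$.} Choose $0<\delta<\epsilon$ with $\delta<\dist(N,\supp d\gamma)$, and consider the compact sets
\[
L=\{a\in M:\ \dist(\Phi(a),\supp d\gamma)\leq\delta\},\qquad K=\Gamma\cap L\cap\pi_Y^{-1}(A).
\]
Since $\Phi(L)$ misses $N$, we have $L\subset(B-E)\times Y$. By the definition of $E$, it follows that $K\subset Z$. By Lemmas \ref{LemReplace} and \ref{LemDense}, there is a smooth map $\widetilde{\Phi}:M\rightarrow\mathbb{R}^{m+1}$, whose components are basic at every point of $K$, such that
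\begin{equation}\label{EqSecond}
\sup|\widetilde{\Phi}-\Phi|<\delta,\qquad|\langle S,\Phi^*\gamma\rangle-\langle S,\widetilde{\Phi}^*\gamma\rangle|<\epsilon.
\end{equation}
By the first inequality, the form $\beta=\widetilde{\Phi}^*(d\gamma)$ is supported in $L$. It is basic at each point of $K$, because $\widetilde{\Phi}$ factors smoothly through $F$ near that point.

iii) \emph{We pass to the limit.} The currents
\[
R=(\pi_Y)_*(\widetilde{\Phi}^*\gamma\wedge[\Gamma]),\qquad dR=(\pi_Y)_*(\beta\wedge[\Gamma])
\]
have order zero, and $dR$ is smooth near $A$ by Lemma \ref{LemSmooth}. By Lemma \ref{LemHodge},
\[
\langle S,\widetilde{\Phi}^*\gamma\rangle=\lim_{n\rightarrow\infty}\int_{\Gamma}\pi_Y^*(T_n)\wedge\widetilde{\Phi}^*\gamma=\lim_{n\rightarrow\infty}\langle R,T_n\rangle=0.
\]
With (\ref{EqFirst}) and (\ref{EqSecond}) this gives $|\langle S,\pi_X^*\alpha\rangle|\leq(C+1)\epsilon$. Since $\epsilon$ is arbitrary, $\langle S,\pi_X^*\alpha\rangle=0$.
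\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The set $E$ is contained in $f^{-1}(A)\cap\pi_X(\mathcal{C}_f)$, hence in an analytic set of real dimension at most $2(k-p)$. So Theorem \ref{ThmHausdorff} applies, and the pullbacks of all $A$-approximations of $T$ converge to a single current. Since $T$ is continuous on $Y-A$, the sequence $\mathcal{K}_n(T)$ is an $A$-approximation of $T$ for every good approximation scheme. Thus $f^{\sharp}(T)$ is well-defined and equals this common limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAll}]
The first assertion is Theorem \ref{ThmMain} with $A=Y$. For the second we use \cite[Theorem 1.1]{ds-reg}: there is a constant $c_Y$ such that each positive closed $(p,p)$ current $T'$ on $Y$ is a weak limit of differences of smooth positive closed $(p,p)$ forms, each of mass at most $c_Y\|T'\|$. Such a sequence is a $Y$-approximation of $T'$, so its pullbacks converge to $f^{\sharp}(T')$.

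Fix a test form $\alpha$ on $X$ and a uniformly dense sequence $(\theta_i)$ of smooth $(l-p,l-p)$ forms on $Y$. For each $j$, choose a term $U_j$ of the approximating sequence of $T_j$ such that
\[
|\langle U_j-T_j,\theta_i\rangle|<\frac1j\quad(i\leq j),\qquad|\langle f^*(U_j)-f^{\sharp}(T_j),\alpha\rangle|<\frac1j.
\]
The masses $\|T_j\|$ converge to $\|T\|$, so they are bounded. Hence $(U_j)$ is a $Y$-approximation of $T$. By Theorem \ref{ThmMain}, $f^*(U_j)\rightharpoonup f^{\sharp}(T)$, and therefore $\langle f^{\sharp}(T_j),\alpha\rangle\rightarrow\langle f^{\sharp}(T),\alpha\rangle$.
\end{proof}

\end{document}
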